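\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cov}{cov}

\title[The optimal constant for mean porous measures]{The optimal constant in the dimension bound for mean porous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a mean $(\alpha,\eta)$-porous measure on $\R^d$ has packing dimension at most $d-(1-2^{-d})\eta\alpha^d/\log 2$, for all values of the parameters, and that the constant is the best possible in every dimension. This answers a question of Shmerkin. For weakly mean porous measures we obtain a dimension drop in the whole nontrivial range $\e<\alpha^d$. In both cases, and for every $\eta$, we find the exact asymptotics of the largest possible dimension as $\alpha\to0$. They are governed by a sphere covering problem.
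\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background and definitions}
A set or measure which has holes at a positive proportion of scales cannot have full dimension. The order of magnitude of the loss is well understood. In this article we determine the constants.

We write $B(x,r)$ and $U(x,r)$ for closed and open Euclidean balls, and $r_j=2^{-j}$. Let $\mu$ be a Borel probability measure on $\R^d$, and let $0<\alpha\le1/2$, $0<\eta\le 1$ and $\e\ge0$. We call $\mu$ \textbf{$(\alpha,\e)$-porous at $(x,r)$} if there is a point $y$ with
\begin{equation}\label{eq:def}
|x-y|\le(1-\alpha)r\quad\text{and}\quad \mu(U(y,\alpha r))\le\e\,\mu(B(x,r)).
\end{equation}
By compactness, this is the condition $\operatorname{por}(\mu,x,r,\e)\ge\alpha$ of \cite{EJJ,Sh}. The measure is \textbf{mean $(\alpha,\eta,\e)$-porous} if, for $\mu$-almost every $x$,
\[
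\liminf_{n\to\infty}\frac1n\#\{1\le j\le n:\mu\text{ is $(\alpha,\e)$-porous at }(x,r_j)\}\ge\eta .
\]
It is \textbf{mean $(\alpha,\eta)$-porous} if this holds for every $\e>0$. We denote by $G_d(\alpha,\eta,\e)$ and $G_d(\alpha,\eta)$ the suprema of the packing dimension $\dim_P\mu$ over these two classes.

Koskela and Rohde \cite{KR} showed that mean porous sets have codimension at least a constant multiple of $\eta\alpha^d$. The statement for measures appears in \cite{BS}, with a proof that turned out to be incorrect \cite{BJJ}. It was established by Shmerkin \cite[Theorem 1.1]{Sh} in the form
\begin{equation}\label{eq:old}
G_d(\alpha,\eta)\le d-c_d\,\eta\,\alpha^d,\qquad c_d=\frac{2}{5\log2\cdot2^{4d}d^{d/2}}.
\end{equation}
He asked whether $c_d$ can be chosen independently of $d$ and, if not, how it behaves for large $d$ \cite[Question 6.3]{Sh}.

Related work treats metric spaces \cite{JJK,KRS}, porosities close to $1/2$ \cite{BJJ,SSS}, and the existence and structure of extremal measures \cite{KSS}. A recent application of the estimate for sets to Diophantine approximation is given in \cite{KW}. As far as we know, the best constant in \eqref{eq:old} had not been found in any dimension.

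\subsection{Dimension bound for mean porous measures}

\begin{theorem}\label{thm:main}
Let $d\ge1$, $0<\alpha\le1/2$ and $0<\eta\le1$. Every mean $(\alpha,\eta)$-porous measure $\mu$ on $\R^d$ satisfies
\[
\dim_P\mu\le d-\frac{1-2^{-d}}{\log2}\,\eta\,\alpha^d .
\]
For each $d$, the constant $(1-2^{-d})/\log 2$ cannot be replaced by a larger one.
\end{theorem}

\begin{remark}
Thus $1/(2\log2)$ is the largest constant that works in all dimensions, and the optimal $c_d$ increases to $1/\log 2$. The same bound holds for mean porous Borel sets, since they carry measures of almost the same packing dimension \cite{Cu}.
\end{remark}

The optimality comes from a finer result, in which $\eta$ is fixed. A \textbf{scheme} of length $n$ is a sequence $\ZZ=(Z_1,\dots,Z_n)$ of finite subsets of $\R^d$. One should think of $Z_i$ as the centres of holes of radius $\alpha r_i$. Such a hole is of use at every scale $r_j$ with $j\ge i$, so we put
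\begin{equation}\label{eq:Omega}
\Omega_j=\bigcup_{i\le j}\bigcup_{z\in Z_i}U(z,r_j).
\end{equation}
With $|\cdot|$ denoting Lebesgue measure and $Q_0=[0,1)^d$, let
\begin{gather*}
\cost(\ZZ)=\frac1n\sum_{j=1}^n\#Z_j\,|B(0,r_j)|,\qquad
\cov(\ZZ)=\frac1n\sum_{j=1}^n|Q_0\cap\Omega_j|,\\
\Theta_d(\eta)=\inf\{\cost(\ZZ):\cov(\ZZ)\ge\eta\}.
\end{gather*}

\begin{theorem}\label{thm:asym}
For every $d\ge1$ and $0<\eta\le1$,
\[
\lim_{\alpha\to0}\frac{d-G_d(\alpha,\eta)}{\alpha^d}=\frac{\Theta_d(\eta)}{\log2}.
\]
\end{theorem}

The function $\Theta_d$ is close to a classical one. Let $\vartheta_d(\eta)$ be the infimum of the densities of periodic arrangements of unit balls which cover a proportion at least $\eta$ of $\R^d$. Let $\vartheta_d^L(\eta)$ be the same infimum over lattice arrangements. Lemma \ref{lem:Theta} shows that
\begin{equation}\label{eq:compare}
(1-2^{-d})\vartheta_d(\eta)\le\Theta_d(\eta)\le\min\{\vartheta_d(\eta),\,(1-2^{-d})\vartheta^L_d(\eta)\}.
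\end{equation}

\begin{remark}\label{rem:optimal}
Clearly $\vartheta_d(\eta)\ge\eta$, and $\vartheta^L_d(\eta)=\eta$ if some lattice packing of balls has density $\eta$. Hence $\Theta_d(\eta)=(1-2^{-d})\eta$ for all $\eta$ up to the lattice packing density, and for all $\eta$ when $d=1$. By Theorem \ref{thm:asym}, the constant in Theorem \ref{thm:main} is therefore optimal for each such $\eta$ separately.
\end{remark}

\subsection{Dimension bounds for weakly porous measures}
No dimension drop is forced when $\e\ge\alpha^d$, as Lebesgue measure on a cube shows. In \cite[Theorem 1.7]{Sh} a drop is given for $\e<2^{-2d}d^{-d/2}\alpha^d$. We cover the entire range $\e<\alpha^d$ and identify the dependence on $\e$. Write
\[
\phi(t)=1-t+t\log t,\qquad \phi(0)=1.
\]

\begin{theorem}\label{thm:weak}
Let $d\ge1$, $0<\eta\le1$ and $0\le t<1$.
\begin{enumerate}
\item[(i)] There is $c'_d>0$, depending only on $d$, such that for all $0<\alpha\le1/2$,
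\[
G_d(\alpha,\eta,t\alpha^d)\le d-c'_d\,(1-t)^2\eta\,\alpha^d.
\]
\item[(ii)] We have
\[
\lim_{\alpha\to0}\frac{d-G_d(\alpha,\eta,t\alpha^d)}{\alpha^d}=\frac{\phi(t)\,\Theta_d(\eta)}{\log 2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:asym} follows from (ii) by letting $t\to0$ in
\[
G_d(\alpha,\eta,0)\le G_d(\alpha,\eta)\le G_d(\alpha,\eta,t\alpha^d).
\]
Since $\phi(t)$ is comparable to $(1-t)^2$, part (ii) also shows that the exponent $2$ in (i) is the right one.
\end{remark}

We pass from entropy to dimension by the local entropy averages of Hochman and Shmerkin \cite{HS}, combined with a random translation as in \cite{Sh}. The main new ingredient is Theorem \ref{thm:exp}, a sharp exponential integrability estimate for the number of porous scales. Estimates of this type, with non-sharp constants coming from maximal inequalities, underlie \cite{KR} and \cite{JJK}. Ours is proved by induction on the number of scales.

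\subsection{Organization of the paper}
Sections \ref{sec:notation} and \ref{sec:mart} fix notation and reduce dimension bounds to inequalities on a finite block of scales. The exponential estimate and the inequality in Theorem \ref{thm:main} are proved in Section \ref{sec:exp}, and Theorem \ref{thm:weak} is proved in Section \ref{sec:weak}. Section \ref{sec:final} discusses the plane and high dimensions, and states what remains open.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Dyadic cubes and entropy}
Logarithms are natural unless a base is shown, and $A(r)=\{x:\dist(x,A)<r\}$. Let $\DD_n$ be the family of half-open dyadic cubes of side $r_n$, and $\DD_n(x)$ the one containing $x$. For a probability measure $\nu$ on $Q_0$, put
\[
f_n(x)=2^{dn}\nu(\DD_n(x)),\qquad D_n(\nu)=\int_{Q_0}f_n\log f_n=\int_{Q_0}\phi(f_n).
\]
We use three standard inequalities for relative entropy: the Gibbs inequality, Pinsker's inequality, and the comparison with Hellinger distance. For $g$ constant on the cubes of $\DD_n$, they read
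\begin{gather}
D_n(\nu)\ge\int g\,d\nu-\log\int_{Q_0}e^g,\label{eq:gibbs}\\
\|f_n-1\|_{L^1(Q_0)}^2\le2D_n(\nu),\label{eq:pinsker}\\
e_n(\nu):=D_{n+1}(\nu)-D_n(\nu)\ge\|\sqrt{f_{n+1}}-\sqrt{f_n}\|_2^2.\label{eq:hell}
\end{gather}

\subsection{Dimension of a measure}
The packing dimension $\dim_P\mu$ is the $\mu$-essential supremum of
\[
\overline{\dim}(\mu,x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
At almost every point, balls may be replaced by dyadic cubes; see \cite[Proposition 4]{Sh2}. So, with $\Lambda_n(x)=\log(2^{dn}\mu(\DD_n(x)))$ and any fixed $M\ge1$,
\begin{equation}\label{eq:dim}
\overline{\dim}(\mu,x)=d-\liminf_{n\to\infty}\frac{\Lambda_{nM}(x)}{nM\log2}\qquad\text{for $\mu$-a.e. }x.
\end{equation}

\section{Martingales and estimation of local dimension}\label{sec:mart}

Let $\mu^{x,n}$ be the normalized restriction of $\mu$ to $\DD_n(x)$, rescaled to $Q_0$. For fixed $m$ the functions $\Lambda_{n+m}-\Lambda_n$ are bounded in $L^2(\mu)$, because $p\log^2p$ is bounded on $(0,1]$. Moreover,
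\begin{equation}\label{eq:cond}
\EE(\Lambda_{n+m}-\Lambda_n\mid\DD_n)(x)=D_m(\mu^{x,n}).
\end{equation}
Fix $M,\ell\ge1$. If the functions $X_i$ are bounded in $L^2(\mu)$ and $X_i$ is constant on the cubes of $\DD_{(i+\ell)M}$, then
\begin{equation}\label{eq:lln}
\frac1n\sum_{i<n}\bigl(X_i-\EE(X_i\mid\DD_{iM})\bigr)\longrightarrow0\qquad\mu\text{-a.e.}
\end{equation}
This is the law of large numbers for martingale differences \cite[VII.9, Theorem 3]{Fe}, applied along each residue class modulo $\ell$.

Fix $\alpha$, $\e$ and $M$. For a probability measure $\nu$ on $Q_0$ and $1\le j\le M$, let $S_j=S_j(\nu)$ be the union of the cubes of $\DD_M$ which contain a point $x$ such that $B(x,r_j)\subset Q_0$ and $\nu$ is $(\alpha,\e)$-porous at $(x,r_j)$.

\begin{lemma}\label{lem:block}
Let $a,b\ge0$, and suppose that every probability measure $\nu$ on $Q_0$ satisfies
\[
D_M(\nu)\ge a\sum_{j=1}^M\nu(S_j)-bM .
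\]
Then $G_d(\alpha,\eta,\e)\le d-\bigl(a(\eta-2d/M)-b\bigr)/\log2$.
\end{lemma}

\begin{proof}
Let $\mu$ be mean $(\alpha,\eta,\e)$-porous, and write $x_i=2^{iM}x\bmod1$. For a uniformly distributed $z\in Q_0$, the expected number of $j\ge 1$ with $B(z,r_j)\not\subset Q_0$ is at most $\sum_j2dr_j=2d$. By the ergodic theorem and Fubini's theorem, after translating $\mu$ by a Lebesgue typical vector we have
\[
\limsup_{n\to\infty}\frac1n\sum_{i<n}\#\{1\le j\le M:B(x_i,r_j)\not\subset Q_0\}\le2d\qquad\mu\text{-a.e.}
\]
If $\mu$ is porous at $(x,r_{iM+j})$ and $B(x_i,r_j)\subset Q_0$, then $x_i\in S_j(\mu^{x,iM})$. Hence the numbers $T_i(x)=\#\{j:x_i\in S_j(\mu^{x,iM})\}$ satisfy $\liminf\frac1n\sum_{i<n}T_i\ge\eta M-2d$ almost everywhere.

The function $X_i=\Lambda_{(i+1)M}-\Lambda_{iM}-aT_i$ is constant on the cubes of $\DD_{(i+1)M}$. By \eqref{eq:cond} and the hypothesis, $\EE(X_i\mid\DD_{iM})\ge-bM$. Now \eqref{eq:lln} gives $\liminf\Lambda_{nM}/n\ge a(\eta M-2d)-bM$, and we conclude by \eqref{eq:dim}.
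\end{proof}

\section{From exponential integrability to dimension}\label{sec:exp}

\subsection{The exponential estimate}
For a bounded open set $O\subset\R^d$ and $j\in\Z$, define the compact sets
\[
Y_j=\{y:U(y,\alpha r_j)\subset O\},\qquad P_j=P_j(O)=Y_j+B(0,(1-\alpha)r_j).
\]
The function $N_{O,\alpha}=\sum_{j\in\Z}\one_{P_j}$ counts the scales at which a point sees a hole contained in $O$.

\begin{theorem}\label{thm:exp}
Let $0<\alpha\le1/2$ and $\lambda=(1-2^{-d})\alpha^d$. For every bounded open set $O\subset\R^d$,
\begin{equation}\label{eq:exp}
\int_{\R^d\setminus O}\bigl(e^{\lambda N_{O,\alpha}}-1\bigr)\,dx\le|O|.
\end{equation}
\end{theorem}

Before proving this, we deduce the main theorem from it.

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
Fix $\beta<\alpha$, put $\lambda=(1-2^{-d})\beta^d$, and choose $L$ with $\sqrt d\,2^{-L}\le\alpha-\beta$. Let $M>L$ and $\e>0$, and let $\nu$ be a probability measure on $Q_0$. Let $F$ be the union of the cubes $R\in\DD_M$ in $Q_0$ with $\nu(R)\le\e$, and let $O$ be the interior of $F$. Then $\nu(F)\le2^{dM}\e$.

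Let $j\le M-L$ and $x'\in S_j$. Take $x\in\DD_M(x')$ as in the definition of $S_j$, and $y$ as in \eqref{eq:def}. The cubes of $\DD_M$ have diameter at most $(\alpha-\beta)r_j$. Therefore $|x'-y|\le(1-\beta)r_j$, and each of them which meets $U(y,\beta r_j)$ lies in $U(y,\alpha r_j)$, hence in $F$. So $U(y,\beta r_j)\subset O$. This shows that $\sum_{j\le M-L}\one_{S_j}\le N_{O,\beta}$.

Put $g=\lambda\one_{Q_0\setminus F}\sum_{j\le M-L}\one_{S_j}$. Theorem \ref{thm:exp} gives $\int_{Q_0}e^g\le1+|O|\le2$, so by \eqref{eq:gibbs},
\[
D_M(\nu)\ge\lambda\sum_{j=1}^M\nu(S_j)-\lambda L-\lambda M2^{dM}\e-\log2 .
\]
Apply Lemma \ref{lem:block}, and let $\e\to0$, $M\to\infty$ and $\beta\to\alpha$, in this order.
\end{proof}

\subsection{Volumes of parallel sets}
The next lemma adapts Kneser's argument on parallel volumes \cite{Kn}.

\begin{lemma}\label{lem:kneser}
If $Z\subset Y$ are compact, then $r^{-d}|Y(r)\setminus Z(r)|$ is nonincreasing in $r>0$.
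\end{lemma}

\begin{proof}
Let $r<R$, let $Y'\subset Y$ be finite, and let $V_y$, $y\in Y'$, be its Voronoi cells. They are convex and overlap in null sets. The homothety with centre $y$ and ratio $r/R$ moves the points of $V_y\cap Y'(R)$ by at most $R-r$. It therefore maps $V_y\cap Y'(R)\setminus Z(R)$ into $V_y\cap Y(r)\setminus Z(r)$. Summing over $y$ gives
\[
(r/R)^d\,|Y'(R)\setminus Z(R)|\le|Y(r)\setminus Z(r)|.
\]
Now let $Y'$ increase to a dense subset of $Y$.
\end{proof}

For the rest of this section, $s=1-2\alpha$. For $0<\kappa<\alpha$ put
\[
K(\kappa)=\sum_{l=0}^\infty\left[\Bigl(1+\frac{s+\kappa}{2^l\alpha}\Bigr)^d-\Bigl(1-\frac{\kappa}{2^l\alpha}\Bigr)^d\right].
\]

\begin{lemma}\label{lem:carleson}
For every bounded open $O$ we have $\sum_{j\in\Z}|(P_j\setminus O)(\kappa r_j)|\le K(\kappa)|O|$.
\end{lemma}

\begin{proof}
Let $\rho_j=\dist(\cdot,Y_j)-\alpha r_j$. This is $+\infty$ when $Y_j$ is empty, as it is for all sufficiently negative $j$. Note that $\{\rho_j<0\}\subset O$. Hence $0\le\rho_j\le sr_j$ on $P_j\setminus O$, and
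\[
(P_j\setminus O)(\kappa r_j)\subset\{-\kappa r_j\le\rho_j<(s+\kappa)r_j\}.
\]
The set $Z=Y_{i-1}+B(0,\alpha r_i)$ is contained in $Y_i$. For $u>-\alpha r_i$ we have
\[
\{\rho_i<u\}=Y_i(\alpha r_i+u),\qquad\{\rho_{i-1}<u\}=Z(\alpha r_i+u).
\]
Put $\Delta_i(u)=|\{\rho_i<u\}|-|\{\rho_{i-1}<u\}|\ge0$. By Lemma \ref{lem:kneser}, $\Delta_i(u)$ is at most $(1+u/(\alpha r_i))^d\Delta_i(0)$ for $u\ge0$, and at least this quantity for $-\alpha r_i<u\le0$. Consequently,
\begin{align*}
|(P_j\setminus O)(\kappa r_j)|&\le\sum_{i\le j}\bigl[\Delta_i((s+\kappa)r_j)-\Delta_i(-\kappa r_j)\bigr]\\
&\le\sum_{i\le j}\left[\Bigl(1+\frac{s+\kappa}{2^{j-i}\alpha}\Bigr)^d-\Bigl(1-\frac{\kappa}{2^{j-i}\alpha}\Bigr)^d\right]\Delta_i(0).
\end{align*}
Sum over $j$, and use $\sum_i\Delta_i(0)\le|O|$.
\end{proof}

\begin{lemma}\label{lem:num}
Let $\lambda=(1-2^{-d})\alpha^d$. If $d\ge2$, or if $d=1$ and $\alpha\ge1/3$, there is an integer $k\ge0$ such that
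\begin{equation}\label{eq:criterion}
\kappa:=2^{-k-1}<\alpha\qquad\text{and}\qquad\lambda K(\kappa)\,e^{(k+1)\lambda}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the powers and summing over $l$, we get
\begin{equation}\label{eq:K}
\lambda K(\kappa)=\sum_{m=1}^d\binom dm\frac{1-2^{-d}}{1-2^{-m}}\,\alpha^{d-m}\bigl((s+\kappa)^m-(-\kappa)^m\bigr).
\end{equation}
If $d=1$, take $k=2$. The product in \eqref{eq:criterion} is then $(\frac54-2\alpha)e^{3\alpha/2}$. This decreases in $\alpha$, and equals $\frac7{12}\sqrt e<1$ at $\alpha=1/3$.

If $d\ge2$, take $k=\lceil\log_2(4/\alpha)\rceil$, so that $2\kappa\le\alpha/4$ and $k+1\le4+\log_2(1/\alpha)$. We use the bound $\alpha\log_2(1/\alpha)\le1/(e\log2)<8/15$.

For $d=2$, formula \eqref{eq:K} gives $\lambda K=(s+2\kappa)(1+\alpha)\le(1-\frac74\alpha)(1+\alpha)$. Expanding the logarithms to third order, we find
\[
-\log(\lambda K)\ge\tfrac34\alpha+2\alpha^2+\alpha^3,\qquad\text{while}\qquad(k+1)\lambda\le\tfrac25\alpha+3\alpha^2 .
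\]
The difference of the right-hand sides is $\alpha(\frac7{20}-\alpha+\alpha^2)>0$.

For $d\ge3$, we insert in \eqref{eq:K} the inequalities $(1-2^{-d})/(1-2^{-m})\le(3/2)^{d-m}$ and $(s+\kappa)^m-(-\kappa)^m\le(s+2\kappa)^m$. This yields
\[
\lambda K\le(1-\tfrac14\alpha)^d-(\tfrac32\alpha)^d\le1-\tfrac58\alpha-\tfrac{27}8\alpha^d .
\]
Hence
\[
\lambda K+(k+1)\lambda\le1-\tfrac58\alpha+\alpha^3\bigl(\tfrac58+\log_2(1/\alpha)\bigr)\le1-\bigl(\tfrac58-\tfrac5{32}-\tfrac4{15}\bigr)\alpha\le1,
\]
and so $\lambda K\le1-(k+1)\lambda\le e^{-(k+1)\lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}
Put $p=e^\lambda-1$. We show by induction on $n$ that \eqref{eq:exp} holds for all $O$ when only $n$ consecutive scales are counted in $N_{O,\alpha}$. Monotone convergence then gives the theorem. The case $n=0$ is trivial. In the inductive step we may assume, by scaling, that the scales are $r_1,\dots,r_n$. Define
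\[
w_i=\prod_{i<j\le n}(1+p\one_{P_j}),\qquad m_i(A)=\int_{A\setminus O}w_i\,dx ,
\]
with $w_i=1$ for $i\ge n$. Since $w_0-1=p\sum_{j=1}^n\one_{P_j}w_j$, we have to prove that
\begin{equation}\label{eq:goal}
p\sum_{j=1}^nm_j(P_j)\le|O|.
\end{equation}

\emph{Case 1: condition \eqref{eq:criterion} holds for some $k$.}
Let $i\ge1$, let $A$ be a bounded Borel set, and put $O'=O\cap A(r_{i+1})$. Then $A\cap P_j(O)\subset P_j(O')$ for $j>i$. The inductive hypothesis, applied to $O'$, gives
\[
m_i(A)\le|A\setminus O|+|O'|\le|A(r_{i+1})| .
\]
We use this with $i=j+k$ and $A=P_j\setminus O$. As $w_j\le e^{k\lambda}w_{j+k}$, we obtain
\[
m_j(P_j)\le e^{k\lambda}\,|(P_j\setminus O)(\kappa r_j)| .
\]
Since $p\le\lambda e^\lambda$, Lemma \ref{lem:carleson} and \eqref{eq:criterion} now give \eqref{eq:goal}.

\emph{Case 2: $d=1$ and $\alpha<1/3$.}
By Lemma \ref{lem:num}, this is the only case left. Put $q=2p<2(e^{1/6}-1)<3/8$ and $\theta=q/(1-q)$, so that $q(1+\theta)=\theta$. We claim that for every compact interval $J$ and every $i\ge1$,
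\begin{equation}\label{eq:interval}
m_i(J)\le|J|+\theta r_i .
\end{equation}
This is clear for $i\ge n$, and we argue by downward induction on $i$. Let $w_i'$ be defined like $w_i$, with $O\cap\operatorname{int}J$ in place of $O$. By the inductive hypothesis on $n$, we have $\int_{J\setminus O}w_i'\le|J|$.

Let $J_l=\{x\in J:\dist(x,\partial J)<r_l\}$. Given $x\in J$, the indices $l\in(i,n]$ with $x\in J_l$ form a possibly empty interval $(i,h]$. For $h<l\le n$ we have $B(x,r_l)\subset J$, so $w_h(x)\le w_i'(x)$. Therefore
\[
w_i(x)=w_h(x)+p\sum_{i<l\le h}\one_{P_l}(x)w_l(x)\le w_i'(x)+p\sum_{i<l\le n}\one_{J_l}(x)w_l(x).
\]
Each $J_l$ is covered by two intervals of length $r_l$. Integrating over $J\setminus O$, we get
\[
m_i(J)\le|J|+2p\sum_{l>i}(1+\theta)r_l=|J|+\theta r_i,
\]
which is \eqref{eq:interval}.

The set $P_j\setminus O$ is covered by the intervals of length $sr_j$ adjacent, on either side, to those components $I$ of $O$ with $|I|\ge2\alpha r_j$. For a fixed $I$, the numbers $r_j$ which satisfy this inequality add up to at most $|I|/\alpha$. So, by \eqref{eq:interval},
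\[
p\sum_{j=1}^nm_j(P_j)\le\frac{q(s+\theta)}\alpha|O|=\Bigl(\frac\theta\alpha-2q\Bigr)|O| .
\]
It remains to check that $q\le\alpha(1+2q)(1-q)$. This holds because $\alpha=2\log(1+q/2)\ge q/(1+q/4)$, and $(1+2q)(1-q)\ge1+q/4$ for $0\le q\le3/8$. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

\subsection{The whole range of $\e$}

\begin{lemma}\label{lem:onecube}
There is $\gamma=\gamma(d)\in(0,1)$ with the following property. Let $0<\tau\le1$, $k=\lceil\log_2(1/\alpha)\rceil$ and $m=k+\lceil\log_2(1/(\gamma\tau))\rceil$. Let $H\subset B\subset Q_0$ be balls of radii $\alpha/4$ and $1/4$, and let $\nu$ be a probability measure on $Q_0$ with $\nu(H)\le(1-\tau)\alpha^d\nu(B)$. Then
\[
\sum_{0\le l<m}2^{-|l-k|/2}e_l(\nu)\ge(\gamma\tau)^22^{-kd}.
\]
\end{lemma}

\begin{proof}
Here $C$ denotes constants that depend only on $d$. Put $\sigma=\gamma\tau$, and suppose that the conclusion fails. Then $\sqrt{e_l}\le\sigma2^{-kd/2+|l-k|/4}$ for all $l<m$. By \eqref{eq:hell},
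\[
\|\sqrt{f_k}-1\|_{L^\infty(Q_0)}\le\sum_{l<k}2^{(l+1)d/2}\sqrt{e_l}\le C\sigma,
\]
and so $|f_k-1|\le C\sigma$ on $Q_0$.

Let $A$ be $H$ or $B$. For $k\le l\le m$, let $\Gamma_l$ be the union of the cubes of $\DD_l$ that meet both $A$ and its complement. We have $2^{-kd}\le C|A|$, $|\Gamma_l|\le C2^{k-l}|A|$ and $\sigma2^{l-k}\le2$. The triangle inequality in $L^2(\Gamma_l)$ and \eqref{eq:hell} give
\[
\nu(\Gamma_l)^{1/2}\le C|\Gamma_l|^{1/2}+\sum_{k\le i<l}\sqrt{e_i}\le C|A|^{1/2}2^{(k-l)/2}.
\]
In particular $|\nu(A)-\int_Af_m|\le\nu(\Gamma_m)\le C\sigma|A|$. For $k\le l<m$, the Cauchy--Schwarz inequality yields
\[
\Bigl|\int_A(f_{l+1}-f_l)\Bigr|\le\int_{\Gamma_l}|f_{l+1}-f_l|\le2\sqrt{\nu(\Gamma_l)e_l}\le C\sigma|A|2^{(k-l)/4}.
\]
Adding up, we find $\bigl|\nu(A)/|A|-1\bigr|\le C\gamma\tau$ for both balls. If $C\gamma<1/2$, this contradicts $\nu(H)\le(1-\tau)\alpha^d\nu(B)$.
\end{proof}

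\begin{proof}[Proof of Theorem \ref{thm:weak}(i)]
Let $\mu$ be mean $(\alpha,\eta,t\alpha^d)$-porous, and put $\tau=1-t$. Up to a Lebesgue null set, $B(x,r_{j+2})\subset\DD_j(x)$ holds exactly when the binary digits in positions $j+1$ and $j+2$ differ in each coordinate of $x$. Under Lebesgue measure on $Q_0$ these events are independent and have probability $2^{-d}$. Translate $\mu$ by a typical vector. By the law of large numbers and Fubini's theorem, for $\mu$-a.e. $x$, Lemma \ref{lem:onecube} then applies to $\mu^{x,j}$ for a set of $j$ of lower density at least $2^{-d}\eta$.

For each fixed $l$, we apply \eqref{eq:cond} and \eqref{eq:lln} to $X_j=\Lambda_{j+l+1}-\Lambda_{j+l}$. The $L^2$ bound implies that $\Lambda_{n+l}-\Lambda_n=o(n)$ almost everywhere, and we get
\[
\sum_{j<n}e_l(\mu^{x,j})=\Lambda_n(x)+o(n)\qquad\mu\text{-a.e.}
\]
Multiply by $2^{-|l-k|/2}$ and sum over $l<m$. These weights add up to less than $6$, the $e_l$ are nonnegative, and $2^{-k}\ge\alpha/2$. Hence $6\liminf\Lambda_n/n\ge4^{-d}\gamma^2\tau^2\eta\alpha^d$, and \eqref{eq:dim} finishes the proof.
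\end{proof}

\subsection{The function $\Theta_d$}
Two schemes $\ZZ,\ZZ'$ of lengths $n,n'$ can be \textbf{concatenated}: follow $\ZZ$ by a rescaled copy of $\ZZ'$ for each cube of $\DD_n$ in $Q_0$. The result has length $n+n'$. Its cost is at most the average of the two costs with weights $n,n'$, and its coverage $\cov$ is at least the corresponding average of the two coverages.

\begin{lemma}\label{lem:Theta}
The function $\Theta_d$ is nondecreasing, convex and continuous on $[0,1]$, and satisfies \eqref{eq:compare}. For each $c>\Theta_d(1)$ there is a scheme of cost less than $c$ with $\Omega_j\supset[0,1]^d$ for all $j$.
\end{lemma}

\begin{proof}
Clearly $\Theta_d$ is finite and nondecreasing, with $\Theta_d(0)=0$. Concatenation gives the convexity inequality for rational weights, and monotonicity extends it to all weights. So $\Theta_d$ is convex, and continuous on $[0,1)$.

Let $0<\delta<1/2$, and let $\ZZ$ have coverage at least $1-\delta^{d+1}$. Concatenating copies of $\ZZ$, we may assume that its length is at least $1/\delta$. Replace each $Z_j$ by $(1-\delta)Z_j$, and call the new sets \eqref{eq:Omega} $\Omega_j'$. Then add to the $j$th set of the scheme a maximal $r_j$-separated subset of $[0,1]^d\setminus\Omega_j'$. The resulting scheme covers $[0,1]^d$ at every level.

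For an added point $x$, the ball $U(x,\delta r_j)$ misses $(1-\delta)\Omega_j$. So at most $C(\delta r_j)^{-d}|Q_0\setminus\Omega_j|$ of the points added at level $j$ lie in $(1-\delta)Q_0$, where $C=C(d)$. At most $C(\delta+r_j)r_j^{-d}$ lie outside it. The cost has thus grown by $O(\delta)$. This proves continuity at $1$ and the last assertion.

We turn to \eqref{eq:compare}. Given a scheme of length $n$, the unit balls centred at $2^j(Z_1\cup\dots\cup Z_j)$ cover a proportion $|Q_0\cap\Omega_j|$ of $2^jQ_0$. Tile space periodically by translates of these $n$ cubes, each carrying its balls, so that each $j$ takes up a proportion $1/n$ of the volume. The arrangement covers a proportion at least $\cov(\ZZ)$ of space, and has density at most
\[
\frac1n\sum_{i\le j\le n}\#Z_i\,|B(0,r_j)|\le\frac{\cost(\ZZ)}{1-2^{-d}}.
\]
This is the lower bound.

Conversely, let $Y$ be the set of centres of a periodic arrangement, and put $Z_j=r_jY\cap Q_0(r_j)$. As $n\to\infty$, the cost tends to the density of the arrangement and the coverage tends to the proportion it covers. If $Y$ is a lattice, then $r_{j-1}Y\subset r_jY$. For $j\ge2$ we may then delete the points of $r_{j-1}Y$ from $Z_j$ without changing any $\Omega_j$, and this multiplies the limiting cost by $1-2^{-d}$. Both upper bounds follow by continuity of $\Theta_d$.
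\end{proof}

In the rest of this section $\alpha\to0$, and the $O$ and $o$ notation allows dependence on the parameters fixed before $\alpha$. We put $L=\lceil2\log_2(1/\alpha)\rceil$ and take an integer $M=L^2+O(1)$. For $j\le M-L$, the cubes of $\DD_M$ have diameter at most $\sqrt d\,\alpha^2r_j$.

\subsection{The upper bound for the dimension in (ii)}
Fix $u\in(t,1)$, and $a,b\ge0$ such that $\Theta_d(v)\ge av-b$ on $[0,1]$. Let $\e=t\alpha^d$ and $\beta=\alpha-\sqrt d\,\alpha^2$. We will show that, uniformly in $\nu$,
\begin{equation}\label{eq:blockweak}
D_M(\nu)\ge\phi(u)\beta^d\Bigl(a\sum_{j=1}^M\nu(S_j)-(b+o(1))M\Bigr).
\end{equation}
By Lemma \ref{lem:block}, the lower limit of the quotient in (ii) is then at least $\phi(u)(a\eta-b)/\log2$. By Lemma \ref{lem:Theta}, the supremum of this over $u,a,b$ is $\phi(t)\Theta_d(\eta)/\log2$, as required.

In proving \eqref{eq:blockweak} we may assume that $D_M(\nu)\le aM\alpha^d$. By \eqref{eq:pinsker}, $f=f_M$ then satisfies $\|f-1\|_{L^1(Q_0)}=o(1)$. For $j\le M-L$, call a ball $U(y,\beta r_j)\subset Q_0$ a \emph{$j$-hole} if the mean of $f$ over it is at most $u$.

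Let $x'\in S_j$, with $j\le M-L$. Take $x\in\DD_M(x')$ as in the definition of $S_j$, and $y$ as in \eqref{eq:def}. Then $|x'-y|<r_j$ and
\[
\int_{U(y,\beta r_j)}f\le\nu(U(y,\alpha r_j))\le t\alpha^d\nu(B(x,r_j))\le t\alpha^d\int_{B(x',(1+2\sqrt d\alpha^2)r_j)}f .
\]
By Markov's inequality, the mean of $f$ over the last ball is at most $1+o(1)$ for all $x'$ outside a set of volume $o(1)$. So every point of $S_j$ outside such a set is at distance less than $r_j$ from the centre of a $j$-hole.

For $j=1,\dots,M-L$ in turn, choose a maximal family of $j$-holes that are disjoint from each other and from all holes chosen earlier. Let $Z_j$ be the set of their centres, and put $Z_j=\emptyset$ for $M-L<j\le M$. The function $\phi$ is nonnegative, convex, and decreasing on $[0,1]$. Jensen's inequality on each chosen hole therefore gives
\begin{equation}\label{eq:jensen}
D_M(\nu)\ge\phi(u)\beta^dM\cost(\ZZ).
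\end{equation}
In particular $\cost(\ZZ)=O(1)$.

By maximality, every $j$-hole meets a chosen $i$-hole with $i\le j$. Hence, up to volume $o(1)$, the set $S_j$ is covered by the balls $U(z,r_j+2\alpha r_i)$ with $z\in Z_i$ and $i\le j$. Shrinking their radii to $r_j$ loses a volume of at most $O(\alpha)\sum_i\#Z_i\,r_i^d=O(\alpha M)=o(1)$. Thus $|Q_0\cap\Omega_j|\ge|S_j|-o(1)\ge\nu(S_j)-o(1)$ for $j\le M-L$, and so
\[
\cov(\ZZ)\ge\frac1M\sum_{j=1}^M\nu(S_j)-o(1).
\]
Since $\cost(\ZZ)\ge a\cov(\ZZ)-b$, inequality \eqref{eq:blockweak} follows from \eqref{eq:jensen}.

\subsection{Construction of the measures}
Fix $c>\Theta_d(\eta)$. Let $\Omega_{j,\delta}$ be defined as in \eqref{eq:Omega}, but with radii $(1-\delta)r_j$. By Lemma \ref{lem:Theta}, there is a scheme of cost less than $c$ such that, for all small $\delta>0$:
\begin{itemize}
\item if $\eta<1$, the average over $j$ of $|Q_0\cap\Omega_{j,\delta}|$ is at least some $\eta'>\eta$;
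\item if $\eta=1$, then $\Omega_{j,\delta}\supset Q_0$ for every $j$.
\end{itemize}
Fix such a $\delta$ and put $u=(1-\delta)t$. We will construct a mean $(\alpha,\eta,t\alpha^d)$-porous measure with
\begin{equation}\label{eq:lower}
\dim_P\mu\ge d-(c\,\phi(u)+o(1))\alpha^d/\log2 .
\end{equation}
Letting $\delta\to0$ and $c\to\Theta_d(\eta)$ then completes the proof of (ii).

Take $M$ to be a multiple of the length of the scheme. Concatenating copies, we get a scheme $(Z_1,\dots,Z_M)$ with the same properties. Let $W$ be the union of the cubes of $\DD_M$ in $Q_0$ which meet some $U(z,\alpha r_i)$ with $z\in Z_i$ and $i\le M-L$. Then
\[
|W|\le(c+o(1))M\alpha^d .
\]
To each cube $Q\in\DD_{iM}$ in $Q_0$, $i\ge0$, we will assign a set $V_Q\subset Q_0$ which is a union of cubes of $\DD_M$ and has $|V_Q|\le1/2+o(1)$. The measure $\mu$ is defined by rescaling $Q$ to $Q_0$ and distributing its mass among the cubes of $\DD_M$ with density
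\[
f_Q=g_Q\Big/\!\int_{Q_0} g_Q,\qquad g_Q=\bigl(1-(1-u)\one_W\bigr)\one_{Q_0\setminus V_Q}.
\]
Since $1\ge\int g_Q\ge1-(1-u)|W|-|V_Q|$, we have $f_Q\le3$. In particular the faces of dyadic cubes receive no mass. Moreover,
\begin{equation}\label{eq:entropy}
\begin{aligned}
\int f_Q\log f_Q&\le(u\log u)|W\setminus V_Q|-\log\int g_Q\\
&\le\phi(u)|W|+O(|W|^2+|V_Q|).
\end{aligned}
\end{equation}

Work in the rescaled coordinates of a cube $Q$ of positive mass. For $j\le M-L$, call $x$ \emph{$j$-good} if $x\in\Omega_{j,\delta}$ and the ball $B=B(x,r_j)$ satisfies
\[
B\subset Q_0\quad\text{and}\quad|(W\cup V_Q)\cap B|\le\tfrac\delta2|B|.
\]
We claim that $\mu$ is then $(\alpha,t\alpha^d)$-porous at $(x',r_j)$ for every $x'\in\DD_M(x)$. Indeed, take $z\in Z_1\cup\dots\cup Z_j$ with $|x-z|<(1-\delta)r_j$. For small $\alpha$ we have $|x'-z|\le(1-\alpha)r_j$. The cubes of $\DD_M$ which meet $U(z,\alpha r_j)$ lie in $W$, and have total volume $(1+o(1))\alpha^d|B|$. Those which lie in $B(x',r_j)$ and have $g_Q=1$ have total volume at least $(1-\delta/2-o(1))|B|$. As $u=(1-\delta)t$, the claim follows.

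\smallskip
\emph{The case $\eta<1$.} Take $V_Q=\emptyset$, so that the digits of $x$ in base $2^M$ are independent and identically distributed under $\mu$. Then \eqref{eq:lower} follows from \eqref{eq:entropy}, \eqref{eq:dim} and the law of large numbers. By Markov's inequality, the set of $j$-good points has volume at least $|Q_0\cap\Omega_{j,\delta}|-2dr_j-2|W|/\delta$. Also $\|f_Q-1\|_{L^1(Q_0)}=o(1)$ and $L=o(M)$. By the claim and the law of large numbers, the porous scales have lower density at least $\eta'-o(1)>\eta$ at $\mu$-almost every point.

\smallskip
\emph{The case $\eta=1$.} We now use $V_Q$ to create holes at all the remaining scales. Fix $h$ with $2^h\ge\sqrt d$, and let $k$ satisfy $2\alpha\le2^{-k}<4\alpha$. For small $\alpha$ we have $h<k\le L$. For $R\in\DD_{j+h}$, let $R^*\in\DD_{j+k}$ be the subcube at the lowest corner of $R$. Then $|R^*|=O(\alpha^d)|R|$. If $\mu(R^*)=0$, then $\mu$ is $(\alpha,0)$-porous at $(x,r_j)$ for all $x\in R$.

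For $Q\in\DD_{iM}$, consider the part of $Q$ covered by the cubes $R^*$ with $R\in\DD_{j+h}$ and $iM-k<j\le iM$. Let $F_Q\subset Q_0$ be its rescaled copy. A cube $R\supset Q$ contributes nothing, or a proper subcube at the lowest corner of $Q$. Hence $|F_Q|\le2^{-d}+O(\alpha^d)$. Furthermore, the arithmetic mean of $|F_Q|$ over the cubes $Q$ in a fixed cube of $\DD_{(i-1)M}$ is $O(L\alpha^d)$.

Next we work in the rescaled coordinates of $Q$. Let $A$ be the union of the cubes $R^*$ with $R\in\DD_{j+h}$, $R\subset Q_0$ and $1\le j\le M-k$, so that $|A|=O(M\alpha^d)$. Call such an $R$ \emph{bad} if $j>M-L$, or if it contains a point $x$ for which $B=B(x,r_j)$ satisfies
\[
B\not\subset Q_0\quad\text{or}\quad|(W\cup A\cup F_Q)\cap B|>\tfrac\delta2|B| .
\]
For each $j\le M-L$, the bad cubes have total volume $O(r_j+M\alpha^d+|F_Q|)$, because the $r_j$-neighbourhoods of the cubes $R$ have bounded overlap. Let $V_Q$ be the union of $F_Q$ and of the cubes $R^*$ with $R$ bad. Then
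\begin{align*}
|V_Q|&\le|F_Q|+O(\alpha^d)\bigl(L+M^2\alpha^d+M|F_Q|\bigr)\\
&=(1+o(1))|F_Q|+o(M\alpha^d).
\end{align*}
In particular $|V_Q|\le1/2+o(1)$, as promised.

Since $V_Q\subset A\cup F_Q$, every point of a cube $R\in\DD_{j+h}$ which is not bad is $j$-good. If $R$ is bad, then $R^*$ has no mass. This gives porosity at the scales $r_{iM+j}$ with $1\le j\le M-k$, and the sets $F_Q$ give it at the remaining ones. So $\mu$ is porous at all dyadic scales, at $\mu$-almost every point.

Finally, as the densities are at most $3$, the conditional expectation of $|V_{\DD_{iM}(x)}|$ given $\DD_{(i-1)M}$ is $o(M\alpha^d)$. By \eqref{eq:cond} and \eqref{eq:entropy},
\[
\EE\bigl(\Lambda_{(i+1)M}-\Lambda_{iM}\mid\DD_{(i-1)M}\bigr)\le(c\,\phi(u)+o(1))M\alpha^d .
\]
Now \eqref{eq:lln} with $\ell=2$ and \eqref{eq:dim} yield \eqref{eq:lower}. \qed

\section{Examples, remarks and open questions}\label{sec:final}

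\subsection{The plane}
A theorem of L.~Fejes T\'oth \cite[Chapter III]{FT} states that, among arrangements of equal discs with a given density, the hexagonal lattice covers the largest proportion of the plane. Thus $\vartheta_2=\vartheta_2^L$, and \eqref{eq:compare} gives $\Theta_2=\frac34\vartheta_2^L$. Kershner's value $\vartheta_2(1)=2\pi/\sqrt{27}$ \cite{Ke} yields, for example,
\[
G_2(\alpha,1)=2-\Bigl(\frac{\pi}{2\sqrt3\,\log2}+o(1)\Bigr)\alpha^2\qquad(\alpha\to0).
\]

\subsection{High dimensions}
The bounds of Coxeter, Few and Rogers \cite{CFR} and of Rogers \cite{Ro} state that $cd\le\vartheta_d(1)\le Cd\log d$ for $d\ge2$, with absolute constants $c,C>0$. So for $\eta=1$ the limit in Theorem \ref{thm:asym} grows like $d^{1+o(1)}$, although the best constant that is uniform in $\eta$ stays bounded.

One may instead fix $\alpha$ and let $d$ grow. Our method is sharp in this regime too.

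\begin{prop}
For fixed $0<\alpha<1/2$, as $d\to\infty$,
\[
\inf_{0<\eta\le1}\frac{d-G_d(\alpha,\eta)}\eta=\frac{1+o(1)}{\log2}\Bigl(\frac\alpha{1-\alpha}\Bigr)^d .
\]
\end{prop}

\begin{proof}
Case 1 in the proof of Theorem \ref{thm:exp} uses no property of $\lambda$ other than \eqref{eq:criterion}, and $K$ is continuous in $\alpha$. The proof of Theorem \ref{thm:main} therefore gives $G_d(\alpha,\eta)\le d-\lambda\eta/\log2$ for any $\lambda>0$ that satisfies \eqref{eq:criterion} strictly. Take $k=d$. The term $l=0$ in $K(\kappa)$ is $(1+o(1))((1-\alpha)/\alpha)^d$. By the mean value theorem, the other terms add up to $O(d(2\alpha)^{-d})$, which is of smaller order. So we may take $\lambda=(1-o(1))(\alpha/(1-\alpha))^d$.

For the converse, let $H$ and $B$ be the balls concentric with $Q_0$ of radii $\alpha/2$ and $(1-\alpha)/2$. Choose digits in base $2^M$ independently and uniformly among the cubes of $\DD_M$ in $Q_0$ that miss $H$. The resulting measure $\mu_M$ is mean $(\alpha,\eta_M)$-porous, where, as $M\to\infty$,
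\[
M\eta_M\to\frac{|B|-|H|}{1-|H|},\qquad M(d-\dim_P\mu_M)\log2\to-\log(1-|H|)\le\frac{|H|}{1-|H|}.
\]
Hence the infimum is at most $\alpha^d/\bigl(((1-\alpha)^d-\alpha^d)\log2\bigr)$.
\end{proof}

\subsection{An open question}
For $t>0$ we have found the optimal constant only in the limit $\alpha\to0$. The constant $c_d'$ in Theorem \ref{thm:weak}(i) is not claimed to be sharp.

\begin{question}
Is it true that
\[
G_d(\alpha,\eta,t\alpha^d)\le d-\frac{1-2^{-d}}{\log2}\,\phi(t)\,\eta\,\alpha^d
\]
for all $0<\alpha\le1/2$, $0<\eta\le1$ and $0<t<1$?
\end{question}

\end{document}
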